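\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ord}{\operatorname{ord}}

\title[Nefness along a single arc]{Nefness along a single arc, with an application to Seshadri constants on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(-1)$-curves conjecture for ten very general points of the plane asserts the nefness of a nine-dimensional family of rays. We prove that it is equivalent to nefness along one explicit, arbitrarily short arc, and to the maximality of the Seshadri constants of one explicit two-parameter family of polarizations. The conjecture itself remains open. We also disprove the conjecture of Haase, K\"uronya and Walter on toric Newton--Okounkov functions.
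\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the question of which Seshadri constants at general points of rational surfaces attain the volume bound. In the first open case for blow-ups of the plane, we show that the predicted answer for a very thin set of classes forces the predicted answer for all of them.

\subsubsection*{Local Positivity}
On a surface, a Seshadri constant $\varepsilon(L;R)$ is rational unless it equals $\sqrt{L^2}$. Haase, K\"uronya and Walter \cite{HKW} used Newton--Okounkov functions to prove rationality on many toric surfaces, with Nagata's conjecture and the search for irrational examples as motivation.

Nagata's conjecture has since been proved \cite{OAI}; see \cite{Ito,Tev} for expositions. Irrational Seshadri constants have been found on rational surfaces \cite{LU,MMSZ} and on surfaces of Picard number one \cite{Rol}. To pass from such examples to all polarizations one needs the \emph{$(-1)$-curves conjecture}: every integral curve of negative self-intersection on a very general blow-up of $\PP^2$ is a $(-1)$-curve. It is a consequence of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture. See \cite{dF} for its meaning for the Mori cone, and \cite{DKMS,Jac} for consequences of these conjectures for Seshadri constants.

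Its first open case concerns the blow-up $X$ at ten very general points. There it says that every real class $L$ of positive degree with $L^2=0$ and $K_X\cdot L>0$ is nef. Nagata's conjecture for ten points concerns one ray of this nine-dimensional family. Our main result compares the whole family with a single arc.

\begin{theorem*}[One arc suffices, Theorem~\ref{thm:arc}]
Let $L(s)$, $0\le s<s_0$, be a $C^3$ arc of classes of positive degree and square zero on $X$. Assume that $K_X\cdot L(s)=cs^2+O(s^3)$ with $c>0$, that $L'(0)\notin\R L(0)$, and that the ten multiplicities of $L(0)$ are linearly independent over $\overline{\Q}$.

Then the $(-1)$-curves conjecture holds for $X$ if and only if $L(s)$ is nef for all sufficiently small $s>0$.
\end{theorem*}

Example~\ref{ex:arc} gives such an arc by polynomial formulas. For Seshadri constants we obtain the following, where $\pi=3.14\ldots$

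\begin{corollary*}[Corollary~\ref{cor:seshadri}]
Let $Y$ be the blow-up of $\PP^2$ at nine very general points, and let $R\in Y$ be very general. Consider the real classes $D$ of positive degree with $D^2>(K_Y\cdot D)^2$. If $\varepsilon(D;R)=\sqrt{D^2}$ for those of the form
\[
D=dH-\sum_{i=1}^{9}(a+b\pi^i)E_i ,
\]
then $\varepsilon(D;R)=\sqrt{D^2}$ for all of them, and the $(-1)$-curves conjecture holds for ten points.
\end{corollary*}

The proof views the nine-dimensional family as a hyperbolic space, on which the Cremona group acts as an arithmetic lattice. An arc as above is asymptotic to a horocycle, and Ratner's theorem shows that the Cremona translates of this horocycle are dense. The use of homogeneous dynamics in positivity questions has precedents: Entov and Verbitsky \cite{EV} applied it to ball packings, and Amerik and Verbitsky \cite{AV} to K\"ahler cones of hyperk\"ahler manifolds.

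These results are reductions. We do not prove nefness along any such arc, so we fall short of settling the conjecture for ten points.

\subsubsection*{Newton--Okounkov Functions}
We also leave open whether the Seshadri constant at the general point of a toric surface can be irrational. We do answer the conjecture of \cite[\S4.3]{HKW}, which predicts how the Newton--Okounkov function of that point changes with the flag.

\begin{theorem*}[Theorem~\ref{thm:HKW}]
There is a smooth polarized toric surface on which the tilting isomorphism $\Psi$ does not satisfy $\varphi_R=\varphi'_R\circ\Psi$.
\end{theorem*}

\subsubsection*{Organization of the Paper}
Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:hyperbolic} translates the conjecture into hyperbolic geometry. Section~\ref{sec:arc} proves the main theorem, and Section~\ref{sec:seshadri} applies it to Seshadri constants. Section~\ref{sec:toric}, which is independent of the others, contains the toric counterexample.

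\section{Background and Notation}\label{sec:background}

We work over the complex numbers. Curves are integral.

\subsection{Blow-ups of the Plane}
Let $H,E_1,\dots,E_{10}$ be the usual basis of $\operatorname{Pic}(X)$. The class $dH-\sum m_iE_i$ has \emph{degree} $d$ and \emph{multiplicities} $m_i$. Write $K=K_X=-3H+\sum E_i$, so that $K^2=-1$. The \emph{positive cone} consists of the real classes of non-negative square and non-negative degree. It is self-dual by the Hodge index theorem.

We have $\operatorname{Pic}(X)=\Lambda\oplus\Z K$, where $\Lambda=K^\perp$ is the even unimodular lattice of signature $(1,9)$. The multiplicities form a rational coordinate system on $\Lambda_\R$. The set
\[
\HH=\{x\in\Lambda_\R : x^2=1,\ x\cdot H>0\}
\]
is hyperbolic $9$-space, with $\cosh\operatorname{dist}(x,x')=x\cdot x'$. On negative definite subspaces we write $|v|^2=-v^2$. We will use the classes
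\[
F=E_{10}-K,\qquad F'=E_9-K,
\]
\[
\alpha_i=E_i-E_{i+1}\quad(1\le i\le7),\qquad \alpha_8=H-E_1-E_2-E_3 .
\]
They form a basis of $\Lambda_\Q$. We have $F^2=F'^2=0$ and $F\cdot F'=1$, and each $\alpha_i$ is orthogonal to $F$ and $F'$.

The \emph{Cremona group} $W$ is generated by the permutations of the $E_i$ and the reflection in $\alpha_8$. It fixes $K$. We need two classical facts, due to Nagata and to Vinberg; see \cite{Nag,DO} and \cite{CD}, respectively.

\begin{theorem}\label{thm:classical}
The group $W$ preserves the nef cone of $X$. It acts on $\Lambda$ as the full group of isometries preserving $\HH$.
\end{theorem}

\subsection{Unipotent Flows}
Let $G$ be the identity component of $\operatorname{O}(\Lambda_\R)$, and put $\Gamma=W\cap G$. By Theorem~\ref{thm:classical}, $\Gamma$ is the group of integral points of $G$, hence an arithmetic lattice.

\begin{theorem}[Ratner \cite{Rat}, Shah {\cite[\S3]{Sha}}]\label{thm:ratner}
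Let $\{U_t\}$ be a unipotent one-parameter subgroup of $G$. There is a closed connected subgroup $S\supseteq\{U_t\}$ of $G$, whose Lie algebra is defined over $\Q$, such that $\Gamma S$ is closed and the trajectory $\{\Gamma U_t : t\ge0\}$ is uniformly distributed with respect to an $S$-invariant probability measure on $\Gamma\backslash\Gamma S$.
\end{theorem}

\begin{theorem}[Di Scala--Olmos {\cite[Theorem 1.1]{DSO}}]\label{thm:irreducible}
A connected Lie subgroup of $G$ which acts irreducibly on $\Lambda_\R$ equals $G$.
\end{theorem}

\section{The Conjecture in Hyperbolic Terms}\label{sec:hyperbolic}

For $x\in\HH$ the class $x-K$ has square zero and positive degree, and $K\cdot(x-K)=1$. Conversely, let $L$ have square zero and positive degree, with $\kappa=K\cdot L>0$. Then $x=\kappa^{-1}L+K$ satisfies $x\cdot K=0$, $x^2=1$ and $x\cdot L=\kappa>0$. Hence
\begin{equation}\label{eq:param}
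L=\kappa\,(x-K)\quad\text{for a unique } x\in\HH .
\end{equation}
Set
\[
\cN=\{x\in\HH : x-K\text{ is nef}\}.
\]
This set is closed, and it is $W$-invariant by Theorem~\ref{thm:classical}. The next lemma restates the description of the Mori cone in \cite{dF}; we include a proof.

\begin{lemma}\label{lem:conj}
The $(-1)$-curves conjecture holds for $X$ if and only if $\cN=\HH$.
\end{lemma}

\begin{proof}
For a curve $C$, put $k=K\cdot C$ and $y=C+kK\in\Lambda$. Then
\[
y^2=C^2+k^2,\qquad (x-K)\cdot C=x\cdot y-k\quad\text{for } x\in\HH .
\]

If $C$ is a $(-1)$-curve, then $k=-1$, $y^2=0$ and $y\cdot H=C\cdot H+3>0$. Thus $(x-K)\cdot C>0$. If $C^2\ge0$, then $C$ lies in the positive cone and $(x-K)\cdot C\ge0$. So the conjecture implies $\cN=\HH$.

Now let $C^2<0$ and suppose that $C$ is not a $(-1)$-curve. Adjunction gives $k\ge0$. If $\cN=\HH$, then $x\cdot y\ge k\ge0$ for all $x\in\HH$. Hence $y$ lies in the positive cone, and
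\[
k\le\inf_{x\in\HH}x\cdot y=\sqrt{y^2}.
\]
This contradicts $y^2<k^2$.
\end{proof}

We will compute in the upper half-space model. Let $e,f\in\Lambda_\R$ be isotropic vectors in the positive cone with $e\cdot f=1$. Their orthogonal complement $\Pi\subseteq\Lambda_\R$ is negative definite. The map
\[
\Pi\times\R_{>0}\to\HH,\qquad
x(v,\kappa)=\frac1\kappa\Bigl(e+v+\frac{|v|^2+\kappa^2}{2}\,f\Bigr)
\]
is bijective, and multiplying out gives
\begin{equation}\label{eq:dist}
x(v,\kappa)\cdot x(\tilde v,\tilde\kappa)
=1+\frac{|v-\tilde v|^2+(\kappa-\tilde\kappa)^2}{2\kappa\tilde\kappa}.
\end{equation}
For $u\in\Pi$ with $|u|=1$, the maps
\begin{equation}\label{eq:U}
U_t(z)=z+t(z\cdot e)u-t(z\cdot u)e+\frac{t^2}{2}(z\cdot e)e
\end{equation}
form a unipotent one-parameter subgroup of $G$. Its generator is $N(z)=(z\cdot e)u-(z\cdot u)e$, and $N^2(z)=(z\cdot e)e$.

\section{Nefness along a Single Arc}\label{sec:arc}

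We first find horocycles with dense Cremona translates, see Proposition~\ref{prop:dense}. We then show that the arcs from the introduction are asymptotic to such horocycles, see Proposition~\ref{prop:asymptotic}.

\begin{definition}
A vector of $\Lambda_\R$ is \emph{generic} if it lies in no proper subspace defined over $\overline{\Q}\cap\R$. Equivalently, its multiplicities are linearly independent over $\overline{\Q}$.

A \emph{test arc} is a $C^3$ map $L\colon[0,s_0)\to\operatorname{Pic}(X)_\R$ such that
\begin{enumerate}
\item every $L(s)$ has square zero and positive degree,
\item $K\cdot L(s)=cs^2+O(s^3)$ for some $c>0$,
\item $L(0)$ is generic and $L'(0)\notin\R L(0)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:dense}
Let $U_t$ be as in \eqref{eq:U}, with $e$ generic. Then for all $p\in\HH$ and $T>0$ the set $\{\gamma U_tp : \gamma\in\Gamma,\ t\ge T\}$ is dense in $\HH$.
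\end{proposition}

\begin{proof}
Let $S$ be the group of Theorem~\ref{thm:ratner} and $\mathfrak s$ its Lie algebra. We claim that $S$ acts irreducibly on $\Lambda_\R$.

Suppose that $\mathfrak s$ preserves a subspace $V$ with $0\ne V\ne\Lambda_\R$. Since $\mathfrak s$ has a basis of rational matrices, invariance is expressed by polynomial equations with rational coefficients in a standard affine chart of the Grassmannian. Such a system has a real algebraic solution whenever it has a real one. We may therefore take $V$ to be defined over $\overline{\Q}\cap\R$.

If $z\cdot e\ne0$ for some $z\in V$, then $N^2(z)=(z\cdot e)e$ shows that $e\in V$. Otherwise $e\in V^\perp$. Both $V$ and $V^\perp$ are proper subspaces defined over $\overline{\Q}\cap\R$, so this contradicts genericity and proves the claim.

By Theorem~\ref{thm:irreducible} we have $S=G$. Uniform distribution then implies that $\{\gamma U_t:\gamma\in\Gamma,\ t\ge T\}$ is dense in $G$. As $G$ acts transitively on $\HH$, the proposition follows.
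\end{proof}

\begin{proposition}\label{prop:asymptotic}
Let $L$ be a test arc. For small $s>0$, let $x(s)\in\HH$ be the point associated with $L(s)$ by \eqref{eq:param}. After a change of parameter near $s=0$, there are a point $p\in\HH$ and a group $U_t$ as in \eqref{eq:U}, with $e=L(0)$, such that
\[
\operatorname{dist}\bigl(x(s),U_{2/s}\,p\bigr)\longrightarrow0\qquad(s\to0).
\]
\end{proposition}

\begin{proof}
Put $e=L(0)$, and choose $f$ and $\Pi$ as in Section~\ref{sec:hyperbolic}. Dividing $L(s)$ by $L(s)\cdot f$ changes neither $x(s)$ nor the hypotheses. Since $L(s)^2=0$, we can then write
\[
L(s)=e+v(s)+\frac{|v(s)|^2+\kappa(s)^2}{2}\,f-\kappa(s)K ,
\]
where $v(s)\in\Pi$, $v(0)=0$ and $\kappa(s)=K\cdot L(s)$. Thus $x(s)=x(v(s),\kappa(s))$ and $v'(0)=L'(0)\ne0$.

A substitution $s\mapsto\lambda s+\mu s^2$, with suitable $\lambda>0$ and $\mu\in\R$, brings the expansions into the form
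\[
v(s)=su+s^2w+O(s^3),\qquad \kappa(s)=cs^2+O(s^3),
\]
with $|u|=1$, $u\cdot w=0$, and a possibly different $c>0$. Define $U_t$ using this $u$, and set
\[
p=\frac1{2c}\Bigl(f+2w+2(|w|^2+c^2)\,e\Bigr)\in\HH .
\]
The map $U_t$ fixes $e$ and $w$, and sends $f$ to $f+tu+\frac{t^2}{2}e$. With $\delta=1+s^2(|w|^2+c^2)$ we obtain
\[
U_{2/s}\,p=\frac{\delta}{cs^2}\,e+\frac{su+s^2w}{cs^2}+\frac{1}{2c}\,f
=x(\tilde v,\tilde\kappa),
\]
where $\tilde v=(su+s^2w)/\delta$ and $\tilde\kappa=cs^2/\delta$.

Both $v(s)-\tilde v$ and $\kappa(s)-\tilde\kappa$ are $O(s^3)$, while $\kappa(s)\tilde\kappa\sim c^2s^4$. By \eqref{eq:dist}, the hyperbolic cosine of the distance is $1+O(s^2)$.
\end{proof}

\begin{theorem}\label{thm:arc}
Let $L$ be any test arc. The following are equivalent.
\begin{enumerate}
\item The $(-1)$-curves conjecture holds for $X$.
\item The class $L(s)$ is nef for all sufficiently small $s>0$.
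\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:conj} and \eqref{eq:param}, (1) implies (2).

Assume (2) and let $q\in\HH$. Take $p$ and $U_t$ from Proposition~\ref{prop:asymptotic}. By Proposition~\ref{prop:dense} there are $t_j\to\infty$ and $\gamma_j\in\Gamma$ with $\gamma_jU_{t_j}p\to q$. The $\gamma_j$ are isometries, so also $\gamma_j\,x(2/t_j)\to q$.

For large $j$ we have $x(2/t_j)\in\cN$. Since $\cN$ is $W$-invariant and closed, $q\in\cN$. Hence $\cN=\HH$, and Lemma~\ref{lem:conj} gives (1).
\end{proof}

\begin{example}\label{ex:arc}
Put $v(s)=s\alpha_1+\sum_{i=1}^8\pi^i\alpha_i$ and
\[
L(s)=F+v(s)+\frac{|v(s)|^2+s^4}{2}\,F'-s^2K .
\]
Then $L(s)^2=0$ and $L(s)\cdot F'=1$, so $L(s)$ has positive degree. Moreover $K\cdot L(s)=s^2$. The vector $L'(0)$ is non-zero and orthogonal to $F'$, so it is not proportional to $L(0)$.

In the basis $F,\alpha_1,\dots,\alpha_8,F'$ the coordinates of $L(0)$ are rational polynomials in $\pi$ of degrees $0,1,\dots,8$ and $16$. They are linearly independent over $\overline{\Q}$ because $\pi$ is transcendental. Thus $L$ is a test arc.
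\end{example}

\section{Maximality of Seshadri Constants}\label{sec:seshadri}

View $X$ as the blow-up of $Y$ at the very general point $R$, with exceptional curve $E_{10}$. We identify classes on $Y$ with their pull-backs, so that $-K_Y=F$.

Let $\mathcal P$ be the set of real classes $D$ on $Y$ of positive degree with $D^2>(K_Y\cdot D)^2$. Call $D\in\mathcal P$ \emph{maximal} if $D-\sqrt{D^2}\,E_{10}$ is nef, that is, if $D$ is nef and $\varepsilon(D;R)=\sqrt{D^2}$.

For $D\in\mathcal P$ the class $D-\sqrt{D^2}\,E_{10}$ has square zero and meets $K$ positively, so it has the form \eqref{eq:param}. Conversely, for $x\in\HH$ we have $(x-K)\cdot E_{10}=x\cdot F+1$ and $(x-K)\cdot F=x\cdot F>0$. Therefore $x-K=D_x-\sqrt{D_x^2}\,E_{10}$ for a class $D_x$ on $Y$ with
\begin{equation}\label{eq:level}
\sqrt{D_x^2}=x\cdot F+1,\qquad -K_Y\cdot D_x=x\cdot F .
\end{equation}
So $x\mapsto D_x$ identifies $\HH$ with the set of rays in $\mathcal P$, and $\cN$ with the set of maximal rays.

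\begin{corollary}\label{cor:seshadri}
The following are equivalent.
\begin{enumerate}
\item The $(-1)$-curves conjecture holds for $X$.
\item Every $D\in\mathcal P$ is maximal.
\item Every $D\in\mathcal P$ of the form $dH-\sum_{i=1}^9(a+b\pi^i)E_i$, with $a,b,d\in\R$, is maximal.
\item There is a sequence of real numbers $\tau_j>1$ tending to $1$ such that every $D\in\mathcal P$ with $D^2=\tau_j(K_Y\cdot D)^2$ for some $j$ is maximal.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (1) and (2) both say that $\cN=\HH$, and (2) implies (3) and (4).

Assume (3), and let $V$ be the real span of
\[
H,\qquad \sum_{i=1}^9E_i,\qquad \sum_{i=1}^9\pi^iE_i,\qquad E_{10}.
\]
It has signature $(1,3)$ and contains $K$, so $V_0=V\cap\Lambda_\R$ has signature $(1,2)$.

The space $V_0$ contains classes with multiplicities $(\pi,\dots,\pi^9,0)$ and $(0,\dots,0,1)$. Hence no hyperplane of $\Lambda_\R$ defined over $\overline{\Q}\cap\R$ contains $V_0$. Each of these countably many hyperplanes therefore contains at most two isotropic lines of $V_0$. So $V_0$ contains a generic isotropic vector $e$ of positive degree.

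Choose an isotropic $f\in V_0$ with $e\cdot f=1$, and choose $u\in V_0$ orthogonal to $e$ and $f$ with $|u|=1$. Then
\[
L(s)=e+su+\frac{s^2+s^4}{2}\,f-s^2K
\]
is a test arc inside $V$. By (3), $L(s)$ is nef for $s>0$. Theorem~\ref{thm:arc} gives (1).

The implication from (4) to (1) is elementary. Suppose that (1) fails. Then $\HH\setminus\cN$ contains an open ball $B$, with center $q$ and radius $r$, say. For $n\in\Z$ put $F_n=F+n\alpha_1+n^2F'$. This is the image of $F$ under the integral isometry
\[
z\longmapsto z+n(z\cdot F')\alpha_1-n(z\cdot\alpha_1)F'+n^2(z\cdot F')F',
\]
which belongs to $W$ by Theorem~\ref{thm:classical}.

Moving along the geodesic through $q$ with endpoint $F_n$, we see that $x\mapsto x\cdot F_n$ takes on $B$ every value strictly between $\exp(-r)\,q\cdot F_n$ and $\exp(r)\,q\cdot F_n$. Now $q\cdot F_n$ is a quadratic polynomial in $n$ with positive leading coefficient. Ratios of consecutive values tend to $1$, so these intervals cover a half-line.

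By $W$-invariance, for every sufficiently large $\rho$ there is a point $x\notin\cN$ with $x\cdot F=\rho$. By \eqref{eq:level}, the class $D_x$ is not maximal and satisfies $D_x^2=(1+\rho^{-1})^2(K_Y\cdot D_x)^2$. Hence (4) fails.
\end{proof}

\section{The Tilting Conjecture for Toric Surfaces}\label{sec:toric}

We recall the setting of \cite[\S4.3]{HKW} in coordinates. Let $P\subseteq\R_{\ge0}^2$ be a smooth lattice polygon with a vertex at the origin and edges along both axes. It is the Newton--Okounkov body of an ample divisor on a smooth toric surface, for the invariant flag given by its bottom edge and the origin.

A second flag consists of the closure $C$ of $\{x=1\}$ and the point $R=(1,1)$ of the torus. Let $P'$ be its Newton--Okounkov body. The order of vanishing at $R$ defines Newton--Okounkov functions $\varphi_R$ on $P$ and $\varphi'_R$ on $P'$. The conjecture of \cite{HKW} is that $\varphi_R=\varphi'_R\circ\Psi$, where $\Psi\colon P\to P'$ is the tilting isomorphism of \cite[\S3.1]{HKW}.

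We only need the value of $\Psi$ at the origin. By the formula at the end of \cite[\S3.1]{HKW} it is $(\ell,h)$, where $\ell$ is the length of the bottom edge of $P$ and $h$ is the vertical width of $P\cap(P-(\ell,0))$.

\begin{theorem}\label{thm:HKW}
There is a smooth lattice polygon $P$ with $\varphi_R(0)>\varphi'_R(\Psi(0))$.
\end{theorem}

\begin{proof}
The polynomial $g=1+x-3xy+x^2y^3$ vanishes to order two at $R$. Up to exchanging the variables, it appears in \cite[\S5]{HKW}. Its Newton polygon is $Q=\operatorname{conv}\{(0,0),(1,0),(2,3)\}$.

The normal fan of $Q$ is refined by the smooth complete fan with ray generators
\[
(1,0),\ (0,1),\ (-1,1),\ (-2,1),\ (-3,1),\ (-1,0),\ (1,-1),\ (3,-2),\ (2,-1).
\]
Let $P_0$ be a lattice polygon with this normal fan, placed so that the vertex belonging to the first two rays is the origin. Choose $c$ with $P_0\subseteq[0,c]^2$ and an integer $k>6c$. Then $P=kQ+P_0$ has the same normal fan as $P_0$, and $k\le\ell\le k+c$.

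\emph{The left-hand side.} The Newton polygon of $g^k$ lies in $P$, and the constant term of $g^k$ is non-zero. So $g^k$ is a section whose valuation for the invariant flag is the origin. This gives $\varphi_R(0)\ge2k$.

\emph{The right-hand side.} A point $(\xi,\eta)\in kQ$ satisfies $\frac23\eta\le\xi\le k+\frac13\eta$. Hence a point $(\xi,\eta)\in P$ satisfies
\[
\tfrac23(\eta-c)\le\xi\le k+\tfrac13\eta+c .
\]
The horizontal chord of $P$ at height $\eta$ thus has length at most $k+\frac13(5c-\eta)$. It can have length at least $\ell$ only if $\eta\le5c$, so $h\le5c$.

A section with valuation $(a',b')$ for the flag $(C,R)$ contains the monomial $(x-1)^{a'}(y-1)^{b'}$ in its Taylor expansion at $R$. Its order $\ord_R$ is therefore at most $a'+b'$. This linear bound passes to the concave envelope, and we conclude that
\[
\varphi'_R(\Psi(0))\le\ell+h\le k+6c<2k\le\varphi_R(0).\qedhere
\]
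\end{proof}

\end{document}
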